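\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Cb}{\bar{\mathcal{C}}^\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{\textbf{Approximation of stationary solutions to fractional SDEs with unbounded diffusion coefficient: the critical growth}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen, Panloup and Tindel proved that the occupation measures of the Euler scheme approximate the stationary solution of a dissipative SDE driven by a fractional Brownian motion, when $H>1/2$ and the diffusion coefficient $\sigma$ is bounded. We extend their theorem to every $H\in(1/4,1)$, using a midpoint scheme if $H\le1/2$, and to coefficients $\sigma$ with bounded derivatives that grow like $|x|^\kappa$. The theorem holds exactly for $\kappa<\kappa_H$, where $\kappa_H=1$ if $H\ge1/3$ and $\kappa_H=H/(1-2H)$ if $H\le1/3$: at the critical exponent there may be no stationary solution. The main estimate also shows that, for $H>1/3$, equations with smooth globally Lipschitz coefficients do not explode.
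\end{abstract}

\noindent\textit{AMS classification (2020)}: 60G10, 60G22, 60H35, 60L20.

\section{Introduction}

Stochastic differential equations (SDEs) driven by a fractional Brownian motion (fBm) describe systems whose forcing has memory. Their solutions are not Markov processes, but they have a well-defined stationary regime, constructed by Hairer \cite{Ha} for additive noise and by Hairer and Ohashi \cite{HO} for multiplicative noise. This regime is hardly ever explicit, so it has to be computed numerically.

Consider the equation in $\R^d$
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dB_t,
\end{equation}
where $B$ is a $q$-dimensional fBm with Hurst parameter $H$ and $b$ is a mean-reverting drift of linear growth. After the additive case was treated in \cite{CP}, Cohen, Panloup and Tindel \cite[Theorem 1]{CPT} proved the following result, under uniqueness of the stationary solutions. The occupation measures of the Euler scheme with step $\gamma$ converge almost surely to a law $\nu^\gamma$ on path space, and $\nu^\gamma$ tends to the stationary solution of \eqref{sde} as $\gamma\to0$. They assume that $H>1/2$ and that $\sigma$ is bounded, and they leave the range $1/4<H<1/2$ for later work.

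Boundedness of $\sigma$ is the usual assumption in this theory. It is made in \cite{HO} and in the study of convergence to equilibrium \cite{FP,DPT}, the second of which reaches $H>1/3$. The recent results on singular drifts \cite{MaM} and on Wasserstein rates for occupation measures \cite{PP} concern additive fractional noise. Work on random attractors allows unbounded coefficients under smallness or linearity conditions, see \cite{DH,DK}. For $H<1/2$, even global existence is an issue. Pathwise non-explosion criteria \cite{Da,Lej} require more than bounded derivatives of $\sigma$, typically a condition on $D\sigma\,\sigma$, and we know of no result that covers all smooth Lipschitz coefficients.

In this article we determine how fast $\sigma$ may grow, in the whole range $H>1/4$ where \eqref{sde} has a canonical meaning. The critical exponent is
\begin{equation}\label{kappa}
\kappa_H=1\quad\text{if }H\ge\tfrac13,\qquad\qquad \kappa_H=\frac{H}{1-2H}\quad\text{if }\tfrac14<H\le\tfrac13 .
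\end{equation}
Here is a heuristic explanation. Where $|\sigma|$ has a large size $S$, the solution travels a unit distance in time $S^{-1/H}$. Freezing $\sigma$ during this time causes an error of order $S^{-1}$, and pathwise arguments add up these errors. We show that only a part of order $S^{-2}$ accumulates systematically. The noise thus produces fluctuations of size $S$ and an effective drift of size at most $S^{1/H-2}$. Both must be dominated by the restoring force, which has size $|x|$.

Our overall plan (control in a finite horizon, tightness, identification of the limits) is that of \cite{CPT}, but the first step is probabilistic instead of pathwise. It treats conditional means and fluctuations separately, as in L\^e's stochastic sewing lemma \cite{Le}. The closest uses of this idea are those of Matsuda and Perkowski \cite{MP}, for integrals of irregular functions of fBm, and of Matsuda and Mayorcas \cite{MM}, for pathwise uniqueness. The cancellation that we exploit comes from regressing an increment of fBm on its current position, in the spirit of the stochastic derivatives of Darses and Nourdin \cite{DN}. It requires no ellipticity.

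\section{Framework and main results}

We first describe the noise, the equation and the scheme. We then define stationary solutions and state the results.

\subsection{The noise and the path space}

Fix $H\in(1/4,1)$. Let $W$ be a two-sided Brownian motion in $\R^q$, and define the standard fBm by
\begin{equation}\label{mvn}
B_t=c_H\int_\R\big((t-r)_+^{H-1/2}-(-r)_+^{H-1/2}\big)\,dW_r ,
\end{equation}
with $B=W$ if $H=1/2$. We write $f_{s,t}=f_t-f_s$ for the increments of a path, and $\|\cdot\|_p$ for the norm of $L^p(\Pb)$. For $\theta\in(0,H)$, the Polish space $\Cb$ is the closure of the smooth paths on $\R_+$ for $\theta$-H\"older convergence on compact intervals.

When $H\le1/2$ we fix $\vartheta\in(\frac14,H\wedge\frac13)$. For a step $\gamma\le1$, we denote by $B^{(i)}_{s,t}$, $i=1,2,3$, the iterated integrals of the piecewise linear interpolation of $B$ on the grid $\gamma\mathbb N$. On compact intervals, their $\vartheta$-H\"older rough path norm has all its moments bounded uniformly in $\gamma$. As $\gamma\to0$ they converge in this topology, in every $L^p$, to a geometric rough path $\mathbf B=(\mathbf B^{(i)})_{i\le3}$. See \cite{CQ} and \cite[Chapter 15]{FV}.

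\subsection{The equation and its discretization}

The drift $b$ is always continuous. On $\sigma$ we make the following assumption.

\medskip
\noindent$(\mathbf R)$ The map $\sigma$ is Lipschitz continuous. If $H\le1/2$, it is of class $\mathcal C^3$. If $H\le1/3$, then moreover $D^2\sigma$ and $D^3\sigma$ are bounded, and $\sigma(x)=O(|x|^\kappa)$ at infinity for some $\kappa<\kappa_H$.
\medskip

\noindent Since $\kappa_H>H$, we may and do take $\kappa\ge H$. For $H>1/3$, no bound on the higher derivatives is required.

If $H>1/2$, a solution of \eqref{sde} is a path which is locally H\"older of order larger than $1/2$ and satisfies the equation in Young's sense. If $H\le1/2$, set $\mathcal L_z=(\sigma z)\cdot\nabla$ for $z\in\R^q$ and $\sigma_i(x)\,z_1\otimes\dots\otimes z_i=\mathcal L_{z_1}\cdots\mathcal L_{z_i}\mathrm{id}(x)$. Following Davie \cite{Da}, a solution is then a continuous path such that, for some $a>1$ and locally uniformly in time,
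\begin{equation}\label{davie}
X_{s,t}=\int_s^tb(X_r)\,dr+\sum_{i=1}^3\sigma_i(X_s)\mathbf B^{(i)}_{s,t}+O(|t-s|^a).
\end{equation}
For smooth coefficients this is the usual rough path solution, which is unique up to its explosion time \cite[Chapter 10]{FV}.

Set $\lambda=0$ if $H>1/2$ and $\lambda=1/2$ if $H\le1/2$. The scheme with step $\gamma\in(0,1]$ is
\begin{equation}\label{scheme}
X_t=X_r+(t-r)\,b(X_r)+\sigma\big(X_r+\lambda\sigma(X_r)B_{r,t}\big)B_{r,t},\qquad r\in\gamma\mathbb N,\quad t\in[r,r+\gamma].
\end{equation}
For $H>1/2$ this is the Euler scheme of \cite{CPT}. For $H\le1/2$, where the Euler scheme does not converge to \eqref{sde} in general, it is the explicit midpoint rule, a derivative-free relative of the scheme of \cite{DNT}.

\subsection{Stationary solutions and their approximation}

Our stability assumption is condition $(\mathbf C)$ of \cite{CPT}, with sublinear growth of $\sigma$ in place of boundedness.

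\medskip
\noindent$(\mathbf C')$ We have $\sigma(x)=o(|x|)$ at infinity. There are constants $\alpha,\alpha'>0$ and a $\mathcal C^2$ function $V>0$, with $\liminf_{|x|\to\infty}V(x)/|x|^2>0$, $|\nabla V|\le C\sqrt V$ and $D^2V$ bounded, such that
\[
|b|^2\le V,\qquad \nabla V\cdot b\le\alpha'-\alpha V .
\]

\begin{definition}
A solution $(X_t)_{t\ge0}$ of \eqref{sde} or \eqref{scheme} is \emph{adapted} if there is a filtration $(\cG_t)_{t\ge0}$ such that $X|_{[0,t]}$ and $W|_{(-\infty,t]}$ are $\cG_t$-measurable and $(W_{t,t+h})_{h\ge0}$ is independent of $\cG_t$. It is \emph{stationary} if the law of $(X,W)$ is invariant under $\Theta_t(X,W)=(X_{t+\cdot},W_{t+\cdot}-W_t)$, for all $t\ge0$ in the case of \eqref{sde} and for $t\in\gamma\mathbb N$ in the case of \eqref{scheme}. The sets of laws of adapted stationary solutions $X$ are denoted by $\cS^0$ and $\cS^\gamma$ respectively.
\end{definition}

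Since $B$ and $W$ generate the same filtration, these are adapted stationary solutions in the sense of \cite{CPT,HO}. Let $\bar X^\gamma$ be the solution of \eqref{scheme} started from a point $x\in\R^d$. Its occupation measures are
\[
\cP^{(n,\gamma)}=\frac1n\sum_{k=0}^{n-1}\delta_{\bar X^\gamma_{k\gamma+\cdot}} .
\]
Our main result is the following.

\begin{theorem}\label{main}
Let $1/4<H<1$ and $0<\theta<H$. Assume $(\mathbf R)$ and $(\mathbf C')$. There is $\gamma_0>0$ such that the following holds, for weak convergence on $\Cb$.

\noindent(i) For every $\gamma\in(0,\gamma_0]$ and $x\in\R^d$, almost surely, the sequence $(\cP^{(n,\gamma)})_{n\ge1}$ is tight and its limit points belong to $\cS^\gamma$.

\noindent(ii) The set $\bigcup_{0<\gamma\le\gamma_0}\cS^\gamma$ is tight. If $\gamma_j\to0$ and $\nu_j\in\cS^{\gamma_j}$, the limit points of $(\nu_j)$ belong to $\cS^0$.

\noindent In particular, $\cS^\gamma$ and $\cS^0$ are not empty. If they reduce to single laws $\nu^\gamma$ and $\nu$, then
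\[
\lim_{n\to\infty}\cP^{(n,\gamma)}=\nu^\gamma\quad a.s.\qquad\text{and}\qquad\lim_{\gamma\to0}\nu^\gamma=\nu .
\]
\end{theorem}

The exponent \eqref{kappa} cannot be improved for any value of $H$, whatever scheme is used.

\begin{theorem}\label{sharp}
For every $H\in(1/4,1)$ there are smooth coefficients $b$ and $\sigma$ with the following properties: $b$ satisfies the conditions of $(\mathbf C')$, all derivatives of $\sigma$ of order at least one are bounded, $\sigma(x)=O(|x|^{\kappa_H})$, and \eqref{sde} has no adapted stationary solution.
\end{theorem}

The proof of Theorem \ref{main} also gives global existence, without any mean reversion.

\begin{theorem}\label{global}
Let $b$ and $\sigma$ be smooth. Assume $(\mathbf R)$ and that $b$ has at most linear growth. Then, for each $x\in\R^d$, the solution of \eqref{sde} started from $x$ is almost surely global. For $H>1/3$ this applies to every smooth Lipschitz $\sigma$.
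\end{theorem}

The uniqueness theorem of \cite{HO} does not cover unbounded coefficients. The next proposition, proved in the Appendix, shows that the last assertion of Theorem \ref{main} applies to elliptic equations.

\begin{prop}\label{unique}
Assume that $d=q$, that $b$ and $\sigma$ are smooth, and that $\sigma$ has a bounded inverse. Then $\cS^\gamma$ has at most one element, for every $\gamma\in[0,1]$.
\end{prop}

\begin{remark}
For $H>1/2$, Theorem \ref{main} contains Theorems 1 and 2 of \cite{CPT}. Besides the boundedness of $\sigma$, it removes their assumptions that $b$ is Lipschitz and that $D\sigma$ is H\"older continuous.
\end{remark}

\begin{remark}
For $H>1/3$ the dividing line is exact: $o(|x|)$ is enough and $O(|x|)$ is not. For $H\le1/3$ we settle every power of $|x|$, but not finer scales such as $|x|^{\kappa_H}/\log|x|$. In that range the drift of our counterexample has linear growth but is not globally Lipschitz. We do not study rates of convergence.
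\end{remark}

Section \ref{s:finite} contains the main estimate, which is uniform in $\gamma$. We deduce tightness in Section \ref{s:tight}, and we identify the limits in Section \ref{s:ident}, where Theorems \ref{main} and \ref{global} are proved. Section \ref{s:sharp} gives the examples for Theorem \ref{sharp}. The letters $C$ and $c$ stand for positive constants, independent of $\gamma$, whose values may vary.

\section{Control of the scheme in a finite horizon}\label{s:finite}

In this section $X$ is an adapted solution of \eqref{scheme}, with an arbitrary $\cG_0$-measurable initial value. Unless stated otherwise, all times belong to the grid $\gamma\mathbb N$, and $h=t-s$. We put
\[
\E_s=\E[\,\cdot\,|\cG_s],\qquad \Delta_r=B_{r,r+\gamma},\qquad Z_t=\sum_{r<t}\sigma\big(X_r+\lambda\sigma(X_r)\Delta_r\big)\Delta_r .
\]
Any grid time can serve as the origin in the estimates below. The first one concerns bounded coefficients, which will arise from looking at the original ones at a spatial scale $R$.

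\begin{prop}\label{key}
Let $K\ge1$, $p\ge2$ and $\eps\in(0,1]$. Suppose that $|b|\le K$, that $|\sigma|\le K\eps$ and that $\sigma$ is $K$-Lipschitz. If $H\le1/3$, suppose also that, for some $R\ge1$ and $\kappa\in[H,\kappa_H)$,
\[
\eps=R^{\kappa-1},\qquad|D^2\sigma|\le KR,\qquad|D^3\sigma|\le KR^2 .
\]
The coefficients may be random, provided they are $\cG_0$-measurable. Then
\[
\|Z_{s,t}\|_p\le C\eps^c\,(t-s)^H,\qquad 0\le s<t\le2,
\]
where $C$ and $c\in(0,1]$ depend only on $H,\kappa,K,p$ and the dimensions.
\end{prop}

We prepare the proof in Subsection \ref{ss:lemmas} and carry it out in Subsection \ref{ss:proof}. Subsection \ref{ss:unbounded} returns to unbounded coefficients.

\subsection{Technical lemmas}\label{ss:lemmas}

For a family $Y$ indexed by intervals, let $\partial Y_{s,u,t}=Y_{s,t}-Y_{s,u}-Y_{u,t}$. Split $[s,t]$ at a grid point $u$ nearest to its middle, and repeat until only single steps remain. This gives a binary tree of intervals, and
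\begin{equation}\label{tree}
Y_{s,t}=\sum_{\text{split intervals}}\partial Y+\sum_{\text{terminal intervals}}Y .
\end{equation}
The same formula holds if the splitting is stopped earlier. Generation $l$ consists of at most $2^l$ non-overlapping intervals of length at most $2^{1-l}h$. Hence the $a$-th powers of all the lengths add up to at most $Ch^a$ if $a>1$. If $0<a<1$, those of the lengths larger than $\tau$ add up to at most $Ch\tau^{a-1}$.

We compare $Z$ with the sum obtained by freezing the dynamics, but not the integrand:
\[
A_{s,t}=\sum_{s\le r<t}\sigma\big(X_s+\sigma(X_s)M_{s,r}\big)\Delta_r,\qquad M_{s,r}=B_{s,r}+\lambda\Delta_r .
\]
On single steps, $A=Z$. Since $M_{s,r}=B_{s,u}+M_{u,r}$, we have
\begin{equation}\label{dA}
\partial(Z-A)_{s,u,t}=\sum_{u\le r<t}g(M_{u,r})\Delta_r,
\end{equation}
where $g$ is the $\cG_u$-measurable function
\begin{equation}\label{g}
g(z)=\sigma\big(X_u+\sigma(X_u)z\big)-\sigma\big(X_s+\sigma(X_s)(B_{s,u}+z)\big).
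\end{equation}
The next lemma shows that the conditional mean of such a sum is controlled by the size of $g$ alone.

\begin{lemma}\label{regress}
There are centred Gaussian vectors $\pi_{u,r}$, $u\le r$, such that
\[
\E_u[g(M_{u,r})\Delta_r]=\E_u[g(M_{u,r})\pi_{u,r}]
\]
for every $\cG_u$-measurable random function $g$ with $g(M_{u,r})\in L^2$, and such that for every $p$
\[
\sum_{u\le r<t}\|\pi_{u,r}\|_p\le C_p(t-u)^H .
\]
\end{lemma}

\begin{proof}
Write $\hat Y=Y-\E_uY$. By \eqref{mvn}, the pair $(\hat M_{u,r},\hat\Delta_r)$ is Gaussian and independent of $\cG_u$. So the identity holds with
\[
\pi_{u,r}=\E[\Delta_r\,|\,\cG_u,M_{u,r}]=\E_u\Delta_r+\E[\hat\Delta_r\,|\,\hat M_{u,r}] .
\]
The coordinates being independent, it is enough to bound the $L^2$ norm when $q=1$. Clearly $\|\pi_{u,u}\|_2\le\gamma^H$. Now let $l=r-u\ge\gamma$. Then
\[
\|\E_u\Delta_r\|_2^2=c_H^2\int_l^\infty\big((y+\gamma)^{H-1/2}-y^{H-1/2}\big)^2dy\le C\gamma^2l^{2H-2}.
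\]
The variable $\hat B_{u,r}$ is the Wiener integral of a nonnegative kernel, and its variance is $v(l)=c_H^2l^{2H}/(2H)$. As $\hat M_{u,r}=(1-\lambda)\hat B_{u,r}+\lambda\hat B_{u,r+\gamma}$, we get $\operatorname{Var}\hat M_{u,r}\ge v(l)/4$ and
\[
\operatorname{Cov}(\hat\Delta_r,\hat M_{u,r})=\tfrac12\big(v(l+\gamma)-v(l)\big)+(\lambda-\tfrac12)\operatorname{Var}\hat\Delta_r .
\]
The last term vanishes if $H\le1/2$. If $H>1/2$, its modulus is at most $\gamma^{2H}\le\gamma l^{2H-1}$. In both cases the covariance is $O(\gamma l^{2H-1})$. Thus $\|\pi_{u,r}\|_2\le C\gamma l^{H-1}$, and we sum over $r$.
\end{proof}

For $H\le1/2$ we also need a description of the scheme on very short intervals. Let
\[
Q_{s,t}=\sum_{s\le r<t}\Delta_r^{\otimes3}.
\]
The entries of its first chaos component are linear combinations of those of $\gamma^{2H}B_{s,t}$. Its third chaos component has variance $O(\gamma^{6H-1}h)$, because the correlations of the $\Delta_r$ are summable. By hypercontractivity,
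\begin{equation}\label{Q}
\|Q_{s,t}\|_p\le C\gamma^{3H-1/2}h^{1/2}\le C\gamma^{3(H-a)}h^{3a},\qquad \tfrac16\le a\le H .
\end{equation}
By Kolmogorov's criterion, the $3\vartheta$-H\"older norm of $Q$ on the grid therefore tends to $0$ in $L^p$ with $\gamma$. Given a compact time interval, let $N\ge1$ be the least number such that, on this interval,
\[
|B^{(i)}_{s,t}|\le\omega^i\quad(i=1,2,3),\qquad|Q_{s,t}|\le\omega^3,\qquad\text{where }\omega=Nh^\vartheta .
\]
All moments of $N$ are bounded uniformly in $\gamma$. Finally, set $G=\frac18D^2\sigma(\sigma,\sigma)-\frac16\sigma_3$ and
\[
\rho_{s,t}=Z_{s,t}-\sigma(X_s)B_{s,t},\qquad J_{s,t}=Z_{s,t}-\sum_{i=1}^3\sigma_i(X_s)B^{(i)}_{s,t}-G(X_s)Q_{s,t}.
\]
The notation $\rho$ will be used for all $H$. Part (i) of the following lemma is Davie's argument \cite{Da}.

\begin{lemma}\label{short}
Let $H\le1/2$ and $\delta,\delta'\in(0,1]$. Suppose that $|\sigma|\le K$, that $|D^i\sigma|\le K\delta$ for $i=1,2,3$, and that $|b|\le K\delta'$. There are constants $C$, $C_p$ and $\omega_0\in(0,1]$, independent of $\delta$ and $\delta'$, such that:

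\noindent(i) $|J_{s,t}|\le C\delta\omega^4$ whenever $\omega\le\omega_0$;

\noindent(ii) if $H\le1/3$ and $h\le1$, then $\|\E_s(Z_{s,t}-A_{s,t})\|_p\le C_p(\delta^2h^{3H}+\delta\delta'h)$.
\end{lemma}

\begin{proof}
(i) On a single step $B^{(i)}=\Delta^{\otimes i}/i!$, and Taylor's formula gives $|J|\le C\delta|\Delta|^4$. By Chen's relations,
\begin{align*}
\partial J_{s,u,t}={}&\big[\sigma_1(X_u)-\sigma_1(X_s)-\sigma_2(X_s)B^{(1)}_{s,u}-\sigma_3(X_s)B^{(2)}_{s,u}\big]B^{(1)}_{u,t}\\
&+\big[\sigma_2(X_u)-\sigma_2(X_s)-\sigma_3(X_s)B^{(1)}_{s,u}\big]B^{(2)}_{u,t}\\
&+\big[\sigma_3(X_u)-\sigma_3(X_s)\big]B^{(3)}_{u,t}+\big[G(X_u)-G(X_s)\big]Q_{u,t}.
\end{align*}
Suppose that $\omega\le1$ and $|J_{s,u}|\le\omega^3$. As $h\le\omega^3$, we have $X_{s,u}=\sigma(X_s)B_{s,u}+\sigma_2(X_s)B^{(2)}_{s,u}+O(\omega^3)$. The symmetric part of $B^{(2)}$ is $\frac12B\otimes B$, so by Taylor's formula the four brackets are $O(\delta\omega^3)$, $O(\delta\omega^2)$, $O(\delta\omega)$ and $O(\delta\omega)$. Hence $|\partial J_{s,u,t}|\le C\delta\omega^4$.

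Since $4\vartheta>1$, formula \eqref{tree} now gives $|J_{s,t}|\le C_1\delta\omega^4$ as soon as the bound $|J|\le\omega^3$ is known on all shorter intervals. With $\omega_0=1\wedge C_1^{-1}$, we conclude by induction on the number of steps.

(ii) We may take $[s,t]\subset[0,1]$. We first check that, for every $p$,
\begin{equation}\label{crude}
\|X_{s,t}\|_p\le Ch^\vartheta,\qquad\|X_{s,t}-\sigma(X_s)B_{s,t}-\sigma_2(X_s)B^{(2)}_{s,t}\|_p\le C(\delta+\delta')h^{3\vartheta}.
\end{equation}
On $\{\omega\le\omega_0\}$ this follows from (i). Otherwise, cut $[s,t]$ into at most $CN^4$ intervals $[t_i,t_{i+1}]$, each of which is a single step or is short enough for (i). On each of them, $|X_{t_i,t_{i+1}}|\le CN$ and $|\rho_{t_i,t_{i+1}}|\le C\delta N^2$. Since
\[
\rho_{s,t}=\sum_i\Big(\rho_{t_i,t_{i+1}}+\big(\sigma(X_{t_i})-\sigma(X_s)\big)B_{t_i,t_{i+1}}\Big),
\]
we obtain $|X_{s,t}|\le CN^5$ and $|\rho_{s,t}|+|\sigma_2(X_s)B^{(2)}_{s,t}|\le C\delta N^{10}$. Multiplying these bounds by $\omega/\omega_0>1$ and by its cube gives \eqref{crude}.

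In \eqref{g}, write $g(z)=\sigma(y+\zeta)-\sigma(y)$, where
\[
y=X_s+\sigma(X_s)(B_{s,u}+z),\qquad\zeta=X_{s,u}-\sigma(X_s)B_{s,u}+\big(\sigma(X_u)-\sigma(X_s)\big)z .
\]
For $z=M_{u,r}$, \eqref{crude} shows that in every $L^p$ we have $y-X_s=O(h^\vartheta)$ and
\[
\zeta=\zeta_0(z)+O\big((\delta+\delta')h^{3\vartheta}\big),\qquad\zeta_0(z):=\sigma_2(X_s)\big(B^{(2)}_{s,u}+B_{s,u}\otimes z\big)=O(\delta h^{2\vartheta}).
\]
Therefore $\tilde g(z)=g(z)-D\sigma(X_s)\zeta_0(z)$ satisfies $\|\tilde g(M_{u,r})\|_p\le C\delta(\delta+\delta')h^{3\vartheta}$ for every $p$.

Let $F=D\sigma\,\sigma_2$, so that $|F|+|DF|\le C\delta^2$. Put $L=B^{(3)}-Q/6$ and $A'_{s,t}=A_{s,t}+F(X_s)L_{s,t}$. Then $A'=Z$ on single steps. Moreover $\sum_{u\le r<t}M_{u,r}\otimes\Delta_r=B^{(2)}_{u,t}$, so the contribution of $\zeta_0$ to \eqref{dA} is $F(X_s)\,\partial L_{s,u,t}$. This gives
\[
\partial(Z-A')_{s,u,t}=\sum_{u\le r<t}\tilde g(M_{u,r})\Delta_r+\big(F(X_u)-F(X_s)\big)L_{u,t}.
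\]
By Lemma \ref{regress} and \eqref{tree}, $\|\E_s(Z_{s,t}-A'_{s,t})\|_p\le C\delta(\delta+\delta')h^{4\vartheta}$. By self-similarity and \eqref{Q}, $\|A'_{s,t}-A_{s,t}\|_p\le C\delta^2h^{3H}$. The claim follows because $4\vartheta>1\ge3H$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{ss:proof}

\textit{Step 1: Choice of the exponents.} Take $\beta<1$ close to $1$ and set $\mu=H(1+\beta)$. We can arrange that $\mu>1/2$, that $H+\beta>1$, and that
\[
H+\beta\mu>1\quad\text{if }H>1/3,\qquad\qquad\kappa(1-\beta\mu)<H\quad\text{if }H\le1/3 .
\]
If $H>1/3$, let $\eta=\eps^{1-\beta}$. If $H\le1/3$, let
\[
\tau=R^{-\kappa/H},\qquad\eta=\eps^{1-\beta}+\tau^H+\eps\,\tau^{H+\beta\mu-1}.
\]
The last term equals $R^{\kappa(1-\beta\mu)/H-1}$. So in both cases $\eps\le\eta\le3\eps^c$ for some $c\in(0,1]$.

Let $\Gamma\ge1$ be the least number such that $\|\rho_{s,t}\|_p\le\Gamma(\eps h^\mu+h)$ for all $s<t\le2$. It is finite, because there are finitely many grid points and $\sigma$ is bounded. We have
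\begin{equation}\label{apriori}
\|X_{s,t}-\sigma(X_s)B_{s,t}\|_p\le C\Gamma(\eps h^\mu+h),\qquad\|X_{s,t}\|_p\le C\Gamma(\eps h^H+h).
\end{equation}
In order to multiply by Gaussian variables without leaving $L^p$, we use
\begin{equation}\label{interp}
|\sigma(x)-\sigma(y)|\le C\eps^{1-\beta}|x-y|^\beta,\qquad\big\||Y|^\beta Y'\big\|_p\le\|Y\|_p^\beta\,\|Y'\|_{p/(1-\beta)}.
\end{equation}

\smallskip\noindent
\textit{Step 2: The conditional mean.} We prove that
\begin{equation}\label{mean}
\|\E_s\rho_{s,t}\|_p\le C\Gamma^\beta(\eps h^\mu+\eta h).
\end{equation}
Since $|\sigma(X_s+\sigma(X_s)z)-\sigma(X_s)|\le C\eps|z|$, Lemma \ref{regress} gives $\|\E_s(A_{s,t}-\sigma(X_s)B_{s,t})\|_p\le C\eps h^{2H}$. It remains to bound $\E_s(Z_{s,t}-A_{s,t})$. The function \eqref{g} satisfies
\[
|g(z)|\le C\eps^{1-\beta}\big(|X_{s,u}-\sigma(X_s)B_{s,u}|^\beta+|X_{s,u}|^\beta|z|^\beta\big).
\]
By \eqref{dA}, Lemma \ref{regress}, \eqref{apriori} and \eqref{interp},
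\begin{equation}\label{node}
\|\E_u\partial(Z-A)_{s,u,t}\|_p\le C\eps^{1-\beta}\Gamma^\beta(\eps h^\mu+h)^\beta h^H\le C\Gamma^\beta\big(\eps h^{H+\beta\mu}+\eps^{1-\beta}h^{H+\beta}\big).
\end{equation}
If $H>1/3$, both exponents of $h$ exceed $1$, and \eqref{mean} follows from \eqref{tree}.

Let now $H\le1/3$, so that $H+\beta\mu<3H\le1$. The process $RX_{\tau\cdot}$ is the scheme with step $\gamma/\tau$, driven by the fBm $\tau^{-H}B_{\tau\cdot}$, with coefficients $R\tau\,b(\cdot/R)$ and $R\tau^H\sigma(\cdot/R)$. These satisfy the assumptions of Lemma \ref{short} with $\delta=\tau^H$ and $\delta'=R\tau\le1$. As $R^{-1}=\eps\tau^H$, part (ii) of that lemma reads
\begin{equation}\label{base}
\|\E_s(Z_{s,t}-A_{s,t})\|_p\le C(\eps h^{3H}+\tau^Hh)\qquad\text{for }h\le\tau .
\end{equation}
This proves \eqref{mean} for $h\le\tau$. For $h>\tau$, use \eqref{tree}, splitting only the intervals longer than $\tau$. By \eqref{node}, the split intervals contribute at most $C\Gamma^\beta(\eps\tau^{H+\beta\mu-1}+\eps^{1-\beta})h$. There are at most $3h/\tau$ terminal intervals, each of which is a single step or satisfies \eqref{base}. They contribute at most $C(\eps\tau^{3H-1}+\tau^H)h$. Both quantities are bounded by $C\Gamma^\beta\eta h$.

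\smallskip\noindent
\textit{Step 3: The fluctuations.} Let $\tilde\rho_{s,t}=\rho_{s,t}-\E_s\rho_{s,t}$. The variable
\[
\partial\tilde\rho_{s,u,t}=\big(\sigma(X_u)-\sigma(X_s)\big)B_{u,t}-\E_s\rho_{s,t}+\E_s\rho_{s,u}+\E_u\rho_{u,t}
\]
is $\cG_t$-measurable and has mean zero given $\cG_s$. By \eqref{apriori}, \eqref{interp} and \eqref{mean}, its $L^p$ norm is at most $C\Gamma^\beta(\eps h^\mu+\eta h)$. The same properties hold for $\tilde\rho$ on a single step, where $|\rho_{r,r+\gamma}|\le C\eps|\Delta_r|^2$. In \eqref{tree}, each generation is thus a sum of martingale differences. The inequalities of Burkholder and Minkowski give
\[
\|\tilde\rho_{s,t}\|_p\le C\Gamma^\beta\sum_{l\ge0}2^{l/2}\big(\eps(2^{-l}h)^\mu+\eta\,2^{-l}h\big)\le C\Gamma^\beta(\eps h^\mu+\eta h),
\]
because $\mu>1/2$.

\smallskip\noindent
\textit{Step 4: Conclusion.} We have shown that $\|\rho_{s,t}\|_p\le C\Gamma^\beta(\eps h^\mu+\eta h)$. Since $\eta\le3$, this yields $\Gamma\le C\Gamma^\beta$, so $\Gamma\le C$. Hence $\|Z_{s,t}\|_p\le C(\eps h^H+\eta h)\le C\eps^ch^H$.\qed

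\subsection{Unbounded coefficients}\label{ss:unbounded}

\begin{prop}\label{unb}
Assume $(\mathbf R)$ and that $b$ has at most linear growth. The following statements hold uniformly over $\gamma\le1$ and over the adapted solutions $X$ of \eqref{scheme}.

\noindent(i) All moments of $\max_{t\le2}\log\frac{1+|X_t|}{1+|X_0|}$ are bounded.

\noindent(ii) If $\sigma(x)=o(|x|)$ and $a>0$, then $\Pb\big(|X_0|\ge L,\ \max_{t\le2}|Z_t|>a|X_0|\big)\to0$ as $L\to\infty$.

\noindent(iii) A family of such solutions with tight initial values is tight on $\Cb$.
\end{prop}

\begin{proof}
Choose a nonincreasing function $\eps(\cdot)$, with values in $(0,1]$, such that $|\sigma(x)|\le C\eps(R)(R+|x|)$ for all $x$ and all $R\ge1$. We take $\eps(R)=R^{\kappa-1}$ if $H\le1/3$, and we take $\eps(R)\to0$ if $\sigma(x)=o(|x|)$. Let $R$ be the least power of $2$ with $R\ge1+|X_0|$. We claim that, for $R_0\ge1$, $a\in(0,1]$, $h\le2$ and large $p$,
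\begin{equation}\label{loc}
\Pb\Big(R\ge R_0,\ \max_{t\le h}|Z_t|>aR\Big)\le C\big(\eps(R_0)^ch^H/a\big)^p .
\end{equation}
Let $\chi$ be a smooth compactly supported function, with values in $[0,1]$ and equal to $1$ on a ball of radius $\Lambda$. Let $Y$ be the scheme started from $X_0/R$ with coefficients $\chi\,b(R\,\cdot)/R$ and $\chi\,\sigma(R\,\cdot)/R$, and let $Z^Y$ be its noise term. Consider the event
\[
\Big\{\max_{t\le h}|Z^Y_t|\le a,\quad\eps(R)\max_{r<h}|\Delta_r|\le1\Big\}.
\]
On this event, Gronwall's lemma shows that all the points at which the coefficients are evaluated before time $h$ lie in a ball independent of $\Lambda$. For $\Lambda$ large enough we therefore have $X=RY$ and $Z=RZ^Y$ up to time $h$.

To bound the probability of the complement on $\{R\ge R_0\}$, we use Proposition \ref{key} and Kolmogorov's maximal inequality. If $H>1/3$, we apply the proposition once, with $\eps=\eps(R_0)$ and with the above random coefficients replaced by zero on $\{R<R_0\}$. If $H\le1/3$, we apply it for each value of $R\ge R_0$ and sum a geometric series. This proves \eqref{loc}, and (ii) follows.

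(i) By \eqref{loc} and Gronwall's lemma, outside an event of probability $Ch^{pH}$, the quantity $\log(1+|X|)$ increases by at most a constant on a given interval of length $h$. If $1\le m\le1/\gamma$, use at most $2m+1$ intervals of length at most $2/m$. We find that the maximum in (i) exceeds $Cm$ with probability at most $Cm^{1-pH}$. If $m>1/\gamma$, note that by \eqref{scheme} this maximum is at most $C+C\sum_{r<2}|\Delta_r|$. The $L^p$ norm of this bound is at most $C\gamma^{H-1}\le Cm^{1-H}$, so the same tail estimate holds. As $p$ is arbitrary, (i) follows.

(iii) Fix a compact time interval. By (i), outside an event of arbitrarily small probability, $X$ coincides on it with the scheme whose coefficients are smoothly cut off outside a fixed ball. For that scheme, Proposition \ref{key} with $\eps=R=1$ gives $\|X_{s,t}\|_p\le C|t-s|^H$ on the grid. Within a step the same bound is clear from \eqref{scheme}, so it holds for all real $s,t$ in the interval. Kolmogorov's criterion completes the proof.
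\end{proof}

\section{Tightness properties}\label{s:tight}

We shall use stationarity through the following standard fact.

\begin{lemma}\label{stat}
Let $Y$ and $Y'$ be real random variables with the same law. If $Y'-Y\le\Xi$ with $\Xi$ integrable, then $\E\,\Xi\ge0$.
\end{lemma}

\begin{proof}
Let $T_m$ be the projection on $[-m,m]$. Then $0=\E[T_m(Y')-T_m(Y)]\le\E[T_m(Y+\Xi)-T_m(Y)]$, and the right side tends to $\E\,\Xi$ by dominated convergence.
\end{proof}

\begin{prop}\label{tight}
Assume $(\mathbf R)$ and $(\mathbf C')$. There is $\gamma_0\in(0,1]$ such that:

\noindent(i) for each $\gamma\le\gamma_0$, the sequence $(\cP^{(n,\gamma)})_{n\ge1}$ is almost surely tight on $\Cb$;

\noindent(ii) the set $\bigcup_{0<\gamma\le\gamma_0}\cS^\gamma$ is tight on $\Cb$.
\end{prop}

\begin{proof}
The function $U=\sqrt V$ is Lipschitz and comparable to $1+|x|$. The sequence $Y=X-Z$ satisfies $Y_{r+\gamma}=Y_r+\gamma b(X_r)$. Since $D^2V$ is bounded, for $\gamma\le\gamma_0$ with $\gamma_0$ small we have
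\begin{align*}
V(Y_{r+\gamma})&\le V(Y_r)+\gamma\big(\alpha'-\alpha V(X_r)+C|Z_r|U(X_r)+C\gamma V(X_r)\big)\\
&\le(1-\alpha\gamma/4)V(Y_r)+C\gamma(1+|Z_r|^2).
\end{align*}
In the second line we used $V(Y_r)\le2V(X_r)+C|Z_r|^2$. Iterating, we obtain at grid times
\begin{equation}\label{lyap}
U(X_t)\le e^{-\alpha t/8}U(X_0)+C\big(1+\max_{r\le t}|Z_r|\big).
\end{equation}

(i) We have $|Z_{r,r+\gamma}|\le C|\sigma(X_r)|\,\xi_r$ with $\xi_r=1+|\Delta_r|^2$, and $|\sigma|\le\eps U+C_\eps$ for every $\eps>0$. Applying \eqref{lyap} to one step gives
\[
U(\bar X^\gamma_{r+\gamma})\le a_rU(\bar X^\gamma_r)+C'_\eps\,\xi_r,\qquad a_r=e^{-\alpha\gamma/8}+C\eps\,\xi_r .
\]
Choose $\eps$, depending on $\gamma$, such that $\E\log a_0<0$. By the ergodic theorem, the products of the $a_r$ almost surely decay exponentially. Hence, as in \cite{Br},
\[
\bar U_r=C'_\eps\sum_{i\ge1}\xi_{r-i\gamma}\prod_{1\le j<i}a_{r-j\gamma}
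\]
is a finite stationary ergodic sequence, and $U(\bar X^\gamma_r)\le\bar U_r+o(1)$ as $r\to\infty$. So the empirical measures of $(\bar X^\gamma_r)$ are almost surely tight. Those of the paths $B_{r,r+\cdot}$ converge on $\Cb$, by the ergodic theorem again. Since $\bar X^\gamma_{r+\cdot}$ is a fixed continuous function of $(\bar X^\gamma_r,B_{r,r+\cdot})$, assertion (i) follows.

(ii) Let $X$ be an adapted stationary solution of \eqref{scheme}, and let $t\in[1,2]$ be a grid time. Put
\[
\ell_s=\log U(X_s),\qquad a=\alpha/16,\qquad\xi=(\ell_t-\ell_0+a)_+ .
\]
By Proposition \ref{unb}(i), $\|\xi\|_2\le C$. By \eqref{lyap} and Proposition \ref{unb}(ii), $\Pb(\xi>0,\ \ell_0\ge L)\le\eta_L$, where $\eta_L$ depends neither on $\gamma$ nor on $X$ and tends to $0$ as $L\to\infty$. Let $\psi$ be a function whose derivative is $0$ on $(-\infty,L]$, $1$ on $[2L,\infty)$, and affine in between. Then
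\[
\psi(\ell_t)-\psi(\ell_0)\le\psi(\ell_0+\xi-a)-\psi(\ell_0)\le\psi'(\ell_0)(\xi-a)+\frac{(\xi-a)^2}{2L}.
\]
Lemma \ref{stat} gives $a\,\Pb(\ell_0\ge2L)\le C\sqrt{\eta_L}+C/L$. The initial values are thus tight, and Proposition \ref{unb}(iii) applies.
\end{proof}

\section{Identification of the limits}\label{s:ident}

\subsection{Limits as $n\to\infty$}

The argument for a fixed step follows \cite{CPT}.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Consider the empirical measures, over $r\in\{0,\gamma,\dots,(n-1)\gamma\}$, of the triples $(\bar X^\gamma_{r+\cdot},W_{r,r+\cdot},B_{r,r+\cdot})$. Here $W$ is two-sided and carries the topology of locally uniform convergence. Almost surely, these measures are tight by Proposition \ref{tight}, and the marginal of the last two components converges to the law of $(W,B)$. Every limit point is invariant under the shift by $\gamma$. It is also carried by solutions of \eqref{scheme}, because these form a closed set.

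It remains to check adaptedness. Let $\varphi$ be a bounded continuous function of $(X_0,W|_{\R_-})$, and let $\psi$ be a bounded continuous function of $W|_{[0,m]}$ with mean zero. Denote by $\varphi_r$ and $\psi_r$ their values at $\Theta_r(\bar X^\gamma,W)$. The bounded variables $\varphi_r\psi_r$ and $\varphi_{r'}\psi_{r'}$ are orthogonal when $r'\ge r+m$, so their averages tend to $0$ almost surely. Apply this to a countable determining family of pairs $(\varphi,\psi)$. Almost surely, under every limit point, $W|_{\R_+}$ is then independent of $(X_0,W|_{\R_-})$. Since $X|_{[0,t]}$ is a function of $X_0$ and $W|_{(-\infty,t]}$, the solution is adapted.
\end{proof}

\subsection{Limits as $\gamma\to0$}

Our statements become stronger as $\theta$ increases, so we take $\theta>1/2$ when $H>1/2$.

\begin{prop}\label{limit}
Assume $(\mathbf R)$. Let $X^j$ be adapted solutions of \eqref{scheme} with steps $\gamma_j\to0$, and suppose that $(X^j,W)$ converges in law to $(X,W)$, with the topology of $\Cb$ on the first component. Then $X$ is an adapted solution of \eqref{sde}. It is stationary if the $X^j$ are.
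\end{prop}

\begin{proof}
Independence is preserved under weak limits, so $X$ is adapted. The shift $\Theta_t$ is jointly continuous in $t$ and in the paths, so stationarity passes to the limit as well.

We include in the convergence the path $B$ and, if $H\le1/2$, the objects $B^{(i)}$ and $Q$, whose limits are $\mathbf B^{(i)}$ and $0$. By Skorokhod's theorem we may assume almost sure convergence, and argue pathwise on a compact time interval. The paths are uniformly bounded there, so the coefficients can be cut off. The drift sums converge to $\int b(X_r)\,dr$.

If $H>1/2$, Young's inequality shows that the noise term of $X^j$ differs by $O(\gamma_j^{2\theta-1})$ from the Young integral of $\sigma(X^j)$. These integrals converge, because $\sigma(X^j)\to\sigma(X)$ in every H\"older norm of order less than $\theta$.

If $H\le1/2$, the numbers $N$ stay bounded. Lemma \ref{short}(i), with $\delta=\delta'=1$, gives $|J_{s,t}|\le C|t-s|^{4\vartheta}$ on short grid intervals, uniformly in $j$. In the limit this is \eqref{davie}.
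\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Combine Propositions \ref{tight}(ii) and \ref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
The schemes started from $x$ are tight by Proposition \ref{unb}(iii). By Proposition \ref{limit}, a limit point as $\gamma\to0$ is a solution defined on all of $\R_+$. By pathwise uniqueness, it coincides with the maximal solution.
\end{proof}

\section{Counterexamples at the critical growth}\label{s:sharp}

In this section we prove Theorem \ref{sharp}. We write $\jb{y}=\sqrt{1+y^2}$, and $\Lambda\ge1$ is a large parameter. In both examples, the drift satisfies the conditions of $(\mathbf C')$ with $V$ equal to a multiple of $1+|\cdot|^2$. We suppose that an adapted stationary solution exists and derive a contradiction.

\subsection{The case $H\ge1/3$}

Take $d=2$, $q=1$ and
\[
dx_t=(-2x_t+\jb{y_t})\,dt+\Lambda x_t\,dB_t,\qquad dy_t=(-2y_t+\jb{x_t})\,dt .
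\]
By variation of constants,
\[
x_t=e^{-2t+\Lambda B_t}x_0+\int_0^te^{-2(t-s)+\Lambda B_{s,t}}\jb{y_s}\,ds .
\]
The first term tends to $0$ almost surely, so stationarity forces $x_0\ge0$. In the same way $y_0\ge1/2$. Inserting $y_s\ge e^{-2s}y_0$ in the formula for $x_t$, and the result in the equation for $y$, we get
\[
y_1\ge e^{-2}y_0\,I_\Lambda,\qquad I_\Lambda=\iint_{0<s<t<1}e^{\Lambda B_{s,t}}\,ds\,dt .
\]
Lemma \ref{stat} gives $\E\log I_\Lambda\le2$. But $\Lambda^{-1}\E\log I_\Lambda\to\E\max_{0\le s\le t\le1}B_{s,t}>0$ by dominated convergence. This is a contradiction for large $\Lambda$.

\subsection{The case $1/4<H<1/3$}

Let $\kappa=H/(1-2H)<1$. For $n\ge0$, put
\[
I_n=\{r\in\R:\ 8^n\le\jb{r}<8^{n+1}\},\qquad I_n^+=\{r\in\R:\ \tfrac12\,8^n\le\jb{r}\le2\cdot8^{n+1}\}.
\]
The sets $I_n^+$ and $I_{n+2}^+$ are at a distance of order $8^n$. So there are smooth functions $S_0$ and $S_1$, of size $O(\jb{r}^\kappa)$ and with bounded derivatives, such that
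\[
S_i=(\Lambda8^n)^\kappa\quad\text{on }I_n^+\quad\text{whenever }n\equiv i\pmod2 .
\]
Take $d=5$ and $q=2$. In the coordinates $(w^0,w^1,y^0,y^1,z)$, set $r=z-\jb{y^0}-\jb{y^1}$ and consider, for $i=0,1$,
\begin{align*}
dw^i&=-w^i\,dt+S_i(r)\,dB^1,\\
dy^i&=-\Big(y^i+\Lambda\jb{r}\frac{y^i}{\jb{y^i}}\Big)dt+\sin(w^i)\,dB^2,\\
dz&=-z\,dt+\sum_{i}\frac{y^i}{\jb{y^i}}\sin(w^i)\,dB^2 .
\end{align*}
The drift has linear growth and satisfies $x\cdot b(x)\le-|x|^2$, and $\sigma$ has the required properties. The idea is that the rapid oscillations of $\sin(w^i)$ keep $y^i$ away from $0$, which makes $r$ increase. Below, the constants $c$ and $C$ depend only on $H$.

\smallskip\noindent
\textit{Step 1: In a stationary regime the $y^i$ are mostly small.} By the chain rule, the noise cancels in the equation for $r$:
\[
\dot r=-r-\sum_i\frac1{\jb{y^i}}+\Lambda\jb{r}\sum_i\frac{|y^i|^2}{1+|y^i|^2}.
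\]
Let $E_t=\{\max_i|y^i_t|\ge1\}$. Then $|\dot r|\le3\Lambda\jb{r}$ and $\frac{d}{dt}\operatorname{arsinh}r_t\ge-3+\frac\Lambda2\mathbf 1_{E_t}$. Integrating over $[0,1]$ and using Lemma \ref{stat}, we obtain
\begin{equation}\label{small}
\Pb(E_0)\le6/\Lambda .
\end{equation}

\smallskip\noindent
\textit{Step 2: The noise prevents this.} Fix $n$, let $i\equiv n$ modulo $2$, and set
\[
S=(\Lambda8^n)^\kappa,\qquad h=(10\Lambda8^n)^{-1},\qquad\tau=S^{-1/H}/20 .
\]
By the choice of $\kappa$, we have $\tau\le h/2$ and $\tau^{1-2H}\le Ch$. We work on the event $\{r_0\in I_n\}\in\cG_0$. Since $|\dot r|\le3\Lambda\jb{r}$, the path $r$ stays in $I_n^+$ up to time $h$. On $[0,h]$ we thus have $dw^i=-w^i\,dt+S\,dB^1$, and
\begin{equation}\label{yh}
\Big|y^i_h-e^{-h}y^i_0-\int_0^hf_t\,dB^2_t\Big|\le2,\qquad f_t=e^{t-h}\sin(w^i_t).
\end{equation}
The function $f$ is determined by $\cG_0$ and $W^1$, and it is H\"older continuous of order $\vartheta>\frac12-H$. Approximation by piecewise linear paths shows that, given $\cG_0$ and $W^1$, the rough integral in \eqref{yh} is a Wiener integral. It is therefore conditionally Gaussian. By \eqref{mvn}, its conditional variance is $\Sigma^2=\int_0^h\varphi_s^2\,ds$, where $\varphi$ is a multiple of the right-sided fractional derivative of $f$ of order $\frac12-H$. Equivalently,
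\[
f_t=c\int_t^h(s-t)^{-1/2-H}\varphi_s\,ds .
\]
The kernel $s_+^{-1/2-H}$ and its translate by $\tau$ are at distance $C\tau^{1/2-H}$ in $L^1(\R)$. Young's convolution inequality then gives
\begin{equation}\label{var}
\int_0^{h-\tau}|f_{t,t+\tau}|^2dt\le C\tau^{1-2H}\Sigma^2\le Ch\,\Sigma^2 .
\end{equation}
On the other hand,
\[
w^i_{t+\tau}=e^{-\tau}w^i_t+SB^1_{t,t+\tau}-S\int_0^\tau e^{s-\tau}B^1_{t,t+s}\,ds .
\]
Given $\cG_t$, this variable is Gaussian with standard deviation at least $c(1-\tau)S\tau^H$, which is bounded below by a constant. Hence $\E[|f_{t,t+\tau}|^2\,|\,\cG_t]\ge\operatorname{Var}(f_{t+\tau}\,|\,\cG_t)\ge c$. The left side of \eqref{var} is thus at most $4h$, and its mean given $\cG_0$ is at least $ch$. It follows that $\Pb(\Sigma\ge c\,|\,\cG_0)\ge c$. By \eqref{yh}, there is $c_0>0$, depending only on $H$, such that
\[
\Pb(E_h\,|\,\cG_0)\ge c_0\qquad\text{on }\{r_0\in I_n\}.
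\]

\smallskip\noindent
\textit{Step 3: Conclusion.} By Step 2 and stationarity,
\[
c_0\,\Pb(r_0\in I_n)\le\Pb(E_h,\ r_h\in I_n^+)=\Pb(E_0,\ r_0\in I_n^+).
\]
The sets $I_n$ cover $\R$, and each point belongs to at most two sets $I_n^+$. Summing over $n$ and using \eqref{small} gives $c_0\le12/\Lambda$, which is false for large $\Lambda$. Theorem \ref{sharp} is proved.\qed

\section{Appendix}

\noindent\textbf{Proof of Proposition \ref{unique}.} As in the quasi-Markov argument of \cite{HO}, we perturb the noise on a short interval without changing its later increments.

Suppose that $\cS^\gamma$ has two elements. By Birkhoff's theorem there is a shift-invariant set $E$ of paths such that one of them charges $E$ and the other charges its complement. By pathwise uniqueness, $(X_t,(W_{t,t+s})_{s\le0})$ is a stationary Markov process, indexed by the grid if $\gamma>0$. Its invariant events are therefore almost surely determined by its initial state. Conditioning on such an event preserves stationarity and adaptedness, and it preserves the law of $W$ by ergodicity. So we may assume that the first solution lies in $E$ and the second outside $E$, almost surely. For almost every past $W|_{\R_-}$ there are then two points $x$ and $x'$ such that, given this past, the solution from $x$ is almost surely in $E$ and the solution from $x'$ is almost surely not. We fix such a past.

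Let $\tau>0$, and for $y\in\R^d$ let $k^{x,y}$ be a smooth path starting from $0$, whose derivative is compactly supported in $(0,\tau)$. The fractional derivative of order $H+\frac12$ of this path is smooth, supported in $\R_+$ and $O(t^{-H-1/2})$, hence square integrable. Adding $k^{x,y}$ to $B$ is thus a Cameron--Martin shift of $W|_{\R_+}$.

Let $\Psi_x(y)$ be the position at time $\tau$ of the solution from $x$ driven by $B+k^{x,y}$, and define $\Psi_{x'}$ in the same way. Let $D$ be the random set of points from which the solution started at time $\tau$ belongs to $E$. It is not affected by these shifts. By the theorems of Cameron--Martin and Fubini, almost surely,
\[
\Psi_x(y)\in D\quad\text{and}\quad\Psi_{x'}(y)\notin D\qquad\text{for almost every }y .
\]
Locally Lipschitz maps send null sets to null sets. We therefore get a contradiction if, with positive probability, the two maps are locally Lipschitz on some domain and its two images contain a common ball.

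If $\gamma>0$, take $\tau=\gamma$ and $k^{x,y}_\gamma=y$. Then $\Psi_x(y)=x+\gamma b(x)+\sigma(x+\lambda\sigma(x)z)z$, with $z=B_\gamma+y$. Since $|\sigma(\cdot)z|\ge c|z|$, deforming $\lambda$ to $0$ is a proper homotopy to an invertible affine map. So $\Psi_x$ is onto, and likewise $\Psi_{x'}$.

If $\gamma=0$, let $\chi$ increase smoothly from $0$ to $1$ on $[0,1]$ and be constant near the endpoints. Take
\[
k^{x,y}_t=\int_0^{\chi(1\wedge t/\tau)}\sigma^{-1}\big(x+s(y-x)\big)(y-x)\,ds .
\]
This control steers the equation $\dot z=\sigma(z)\dot k$ from $x$ to $y$. Rescale $[0,\tau]$ to $[0,1]$ and let $\tau\to0$. The control does not change, while the drift and the $p$-variation of the driving (rough) path tend to $0$, for $p>1/H$. The solution map and the translation of rough paths are locally Lipschitz \cite[Chapters 9 and 10]{FV}. Hence, with probability tending to $1$, the maps $\Psi_x$ and $\Psi_{x'}$ are Lipschitz on the closed unit ball and within distance $1/2$ of the identity. By Brouwer's theorem, both images then contain the ball of radius $1/2$.\qed

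\end{document}
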